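\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cb}{\mathrm{cb}}
\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the Crouzeix ratio and the shape of the numerical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Crouzeix ratio of a Hilbert-space operator is now known to be at most $2$, even for matrix-valued polynomials. We determine exactly for which shapes of the numerical range this bound can be lowered. For a bounded convex domain $\Omega$, the best constant valid for all operators with numerical range in $\Omega$ equals $2$ if $\Omega$ is an ellipse, and is otherwise smaller by an explicit amount. For $N\times N$ matrices, it equals $2$ only if $\Omega$ is a disk. Unbounded domains are classified as well. The proof is based on a stability analysis of the complete Crouzeix inequality.
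\end{abstract}

\keywords{Numerical range, Crouzeix ratio, spectral set, Faber polynomial, ellipse}
\subjclass[2020]{15A60, 47A12, 47A25}

\maketitle

\section{Introduction}\label{S:intro}

Let $T$ be a bounded operator on a complex Hilbert space, with numerical range $W(T):=\{\langle Tx,x\rangle:\|x\|=1\}$. Its \emph{Crouzeix ratio} is
\[
\psi(T):=\sup\bigl\{\|p(T)\|: p\text{ a polynomial},\ |p|\le1\text{ on }W(T)\bigr\}.
\]
Allowing polynomials with matrix coefficients of any size gives the \emph{complete} ratio $\psi^{\cb}(T)\ge\psi(T)$.

Delyon and Delyon \cite{DD99} showed that $\psi(T)$ is finite. Crouzeix conjectured in \cite{Cr04} that $\psi(T)\le2$, and obtained the bound $11.08$ in \cite{Cr07}. This was reduced to $1+\sqrt2$ by Crouzeix and Palencia \cite{CP17}. Malman, Mashreghi, O'Loughlin and Ransford then proved that $1+\sqrt2$ can be lowered if one fixes either the numerical range \cite{MMOR24a} or the dimension \cite{MMOR24b}. The main theorem of the latter paper is that
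\[
C_N:=\sup\{\psi(A):A\in M_N(\CC)\}<1+\sqrt2\qquad(N\ge1).
\]

In 2026, the conjecture was proved by Jin \cite{Ji26a} and by Lorist and Schwenninger \cite{LS26}. The complete inequality
\begin{equation}\label{E:complete}
\psi^{\cb}(T)\le2
\end{equation}
was established for matrices of order three by \AA hag, Czy\.z and Virtanen \cite{ACV26}, and in general by OpenAI \cite{OA26}. Thus $C_N=2$ for all $N\ge2$, and a better bound must use further information, such as the shape of $W(T)$. In this direction, a theorem of Jin \cite{Ji26b}, quoted in \cite{ACV26}, says that a matrix $A$ with $\psi(A)=2$ has a disk as its numerical range. The same is proved in \cite{ACV26} for $\psi^{\cb}$ in dimension at most three. These results concern one matrix at a time. They do not say whether the constant $2$ can be lowered for all the matrices whose numerical ranges lie in a given set.

To state our answer, we use the constants studied in \cite{BCD06,Cr04,Cr16}. By a \emph{convex domain} we mean an open convex set $\Omega$ with $\emptyset\ne\Omega\ne\CC$. Put
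\[
C_N(\Omega):=\sup\bigl\{\|f(A)\|:A\in M_N(\CC),\ W(A)\subset\Omega,\ f\in H^\infty(\Omega),\ |f|\le1\bigr\}
\]
and $C(\Omega):=\sup_NC_N(\Omega)$. Define $C_N^{\cb}(\Omega)$ and $C^{\cb}(\Omega)$ in the same way, using matrix-valued functions. All four constants are invariant under the affine maps $z\mapsto\alpha z+\beta$ with $\alpha\ne0$.

If $\Omega$ is bounded, then, by Runge's theorem and dilation about a point of $\Omega$, we get the same constants by using only polynomials, and we may then allow $W(A)\subset\overline\Omega$. Compressing an operator $T$ to the span of finitely many vectors $T^jx_i$, we see that
\begin{equation}\label{E:operators}
\psi(T)\le C(\Omega)\quad\text{and}\quad\psi^{\cb}(T)\le C^{\cb}(\Omega)\qquad\text{if }\overline{W(T)}=\overline\Omega.
\end{equation}

Our main theorem identifies all the domains on which \eqref{E:complete} is sharp. Disks count as ellipses, and sectors are understood to be unbounded and of positive angle.

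\begin{theorem}\label{T:main}
Let $\Omega$ be a convex domain.
\begin{enumerate}
\item[(a)] If $\Omega$ is an ellipse, or if $\Omega$ is unbounded and contains no sector, then $C(\Omega)=C^{\cb}(\Omega)=2$. In every other case,
\[
C(\Omega)\le C^{\cb}(\Omega)<2.
\]
\item[(b)] Let $N\ge2$. If $\Omega$ is a disk, then $C_N(\Omega)=C_N^{\cb}(\Omega)=2$. In every other case,
\[
C_N(\Omega)\le C_N^{\cb}(\Omega)<2.
\]
More generally, if $\Omega_n$ are convex domains with $C_N^{\cb}(\Omega_n)\to2$, then suitable affine images of the $\Omega_n$ converge to the unit disk $\DD$ in the Hausdorff metric.
\end{enumerate}
\end{theorem}

For bounded domains, the gaps are explicit. After an affine map, the complement of $\overline\Omega$ is the image of $\{|w|>1\}$ under a conformal map
\begin{equation}\label{E:h}
h(w)=w+\sum_{k\ge1}c_kw^{-k}.
\end{equation}
With this normalization, set
\[
\theta(\Omega):=\frac{\area(\Omega)}{\pi}=1-\sum_{k\ge1}k|c_k|^2,
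\qquad
\eta(\Omega):=\sup_{k\ge2}\,(k-1)|c_k|.
\]
Then $0<\theta(\Omega)\le1$, and $\eta(\Omega)=0$ if and only if $\Omega$ is an ellipse.

\begin{theorem}\label{T:gap}
For every bounded convex domain $\Omega$,
\[
C^{\cb}(\Omega)\le2-10^{-10}\,\theta(\Omega)^5\,\eta(\Omega)^2.
\]
\end{theorem}

No smoothness is assumed, and by \eqref{E:operators} the bound applies in all dimensions, finite or infinite. The exponent of $\eta$ is optimal (Proposition~\ref{P:exponent}). For ellipses, we find the exact order of the gap as a function of $N$. Let $E_q$ be the ellipse corresponding to $h(w)=w+q/w$.

\begin{theorem}\label{T:ellipse}
If $0\le q<1$ and $N\ge2$, then
\[
2-26\,q^{2N-2}\le C_N(E_q)\le C_N^{\cb}(E_q)\le2-\frac{(1-q)^2}{24}\,q^{2N}.
\]
\end{theorem}

Our starting point is the proof of \eqref{E:complete} in \cite{OA26}, which we repeat while keeping the terms that are discarded there. We add two ingredients. The first is a spectral gap, which gives control of all the remainder terms that we need. The second is an identity showing that, near equality, the function
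\begin{equation}\label{E:g}
g(w):=h(w)+wh'(w)=2w-\sum_{k\ge2}(k-1)c_kw^{-k}
\end{equation}
is almost free of negative powers of $w$. The disappearance of $c_1$ from \eqref{E:g} is what singles out the ellipses.

The article is organized as follows. The upper bounds are proved in \S\ref{S:upper}, and the examples that give the lower bounds are constructed in \S\ref{S:lower}. In \S\ref{S:proof} we deduce Theorem~\ref{T:main}, adapting the compactness argument of \cite{MMOR24b} for the last assertion. Some remarks and open questions are collected in \S\ref{S:conclusion}.

\section{Upper bounds}\label{S:upper}

Until further notice, $\Omega$ is a bounded convex domain, normalized by \eqref{E:h}, and $h$ extends univalently to $\{|w|>\rho\}$ for some $\rho<1$. We write $\theta:=\theta(\Omega)$ and $\eta:=\eta(\Omega)$, and denote by $m$ the normalized arclength measure on the unit circle $\TT$.

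\subsection{Faber polynomials}

We begin with some known facts; see \cite{Be05,KP67}, and \cite[\S2]{OA26} for the form used here. The Faber polynomials $b_k$ are defined by
\[
\frac{wh'(w)}{h(w)-z}=\sum_{k\ge0}b_k(z)w^{-k}.
\]
Each $b_k$ is monic of degree $k$, and $b_1(z)=z$. The quotient $(h(w)-h(\zeta))/(w-\zeta)$ is holomorphic and zero-free for $|w|,|\zeta|>\rho$, and equals $1$ when either variable is infinite. Its logarithmic derivative gives
\begin{equation}\label{E:s}
s(w,\zeta):=\frac{wh'(w)}{h(w)-h(\zeta)}-\frac{w}{w-\zeta}=\sum_{k,j\ge1}s_{kj}w^{-k}\zeta^{-j},
\end{equation}
where the $s_{kj}$ decay geometrically in $k+j$.

As $wh'(w)$ is an outward normal at $h(w)$, convexity implies that
\[
\ell_z(w):=\Re\bigl(\overline{wh'(w)}(h(w)-z)\bigr)\ge0\qquad(w\in\TT,\ z\in\overline\Omega).
\]
By Parseval's identity, $\int\ell_z\,dm=\theta$. For distinct $w,\zeta\in\TT$, we have
\begin{equation}\label{E:kappa}
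\kappa(w,\zeta):=1+2\Re s(w,\zeta)=\frac{2\ell_{h(\zeta)}(w)}{|h(w)-h(\zeta)|^2}\ge0,
\end{equation}
and $\kappa$ has integral $1$ in each variable separately. Hence
\[
(Kf)(\zeta):=\int\kappa(w,\zeta)f(w)\,dm(w)
\]
defines a contraction on $L^2(m)$ and on $L^\infty(m)$, and both $K$ and $K^*$ fix the constants. Comparing coefficients in \eqref{E:s}, we get
\begin{equation}\label{E:faber}
b_k(h(\zeta))=\zeta^k+\sum_{j\ge1}s_{kj}\zeta^{-j}=\zeta^k+K(w^k)(\zeta)\qquad(k\ge1).
\end{equation}
The case $k=1$ gives $|h|\le2$ on $\TT$. The coefficient of $\zeta^{-1}$ in \eqref{E:s} is $w(1-h'(w))=\int\zeta\kappa(w,\zeta)\,dm(\zeta)$, so $|1-h'|\le1$ on $\TT$. Therefore
\begin{equation}\label{E:bounds}
|h|\le2,\quad|h'|\le2,\quad0\le\ell_z\le8\quad\text{on }\TT,\qquad\text{and}\qquad\eta\le1.
\end{equation}

\subsection{A spectral gap}

Let $L^2_0$ be the subspace of $L^2(m)$ consisting of the functions of mean zero, and put
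\[
\delta:=1-\|K|_{L^2_0}\|^2=1-\|K^*|_{L^2_0}\|^2.
\]
The following lemma plays the role that the strict bound on the analytic configuration constant plays in \cite{MMOR24a}.

\begin{lemma}\label{L:gap}
We have $\delta\ge\theta^5/(2\cdot10^6)$.
\end{lemma}

\begin{proof}
The kernel $J(\zeta,\zeta'):=\int\kappa(w,\zeta)\kappa(w,\zeta')\,dm(w)$ is non-negative and symmetric, with integral $1$ in each variable. So
\[
\|f\|_2^2-\|K^*f\|_2^2=\frac12\iint J(\zeta,\zeta')|f(\zeta)-f(\zeta')|^2\,dm(\zeta)\,dm(\zeta').
\]
Let $\zeta'=\zeta e^{it}$, where $|t|\le\epsilon:=\theta/8$, and write $z:=h(\zeta)$ and $z':=h(\zeta')$. By \eqref{E:kappa} and \eqref{E:bounds}, we have $\kappa(\cdot,\zeta)\ge\ell_z/8$ and $|\ell_z-\ell_{z'}|\le2|z-z'|\le4|t|$. Hence
\[
64J(\zeta,\zeta')\ge\int\ell_z\ell_{z'}\,dm\ge\int\ell_z^2\,dm-4|t|\int\ell_z\,dm\ge\theta^2-4|t|\theta\ge\frac{\theta^2}{2}.
\]
Also $1-(\sin x)/x\ge\epsilon^2/7$ for all $x\ge\epsilon$. Thus, for $f\in L^2_0$,
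\[
\|f\|_2^2-\|K^*f\|_2^2\ge\frac{\theta^2}{128}\sum_{n\ne0}|\widehat f(n)|^2\int_{-\epsilon}^{\epsilon}(1-\cos nt)\frac{dt}{2\pi}\ge\frac{\theta^2}{128}\cdot\frac{\epsilon^3}{7\pi}\|f\|_2^2.
\]
Since $128\cdot8^3\cdot7\pi<2\cdot10^6$, the result follows.
\end{proof}

\subsection{The complete inequality with remainder terms}

We write $|Z|$ for the Hilbert--Schmidt norm of a matrix $Z$, and $\|Z\|_2:=(\int|Z|^2\,dm)^{1/2}$ for a matrix-valued function on $\TT$.

Fix $A\in M_N(\CC)$ with $W(A)\subset\Omega$. On $\TT$, define
\[
P(w):=wh'(w)(h(w)-A)^{-1}=\sum_{k\ge0}b_k(A)w^{-k},\qquad\Lambda:=P+P^*.
\]
The series converges geometrically. The Hermitian matrix
\[
(h-A)^*\Lambda(h-A)=wh'(h-A)^*+\overline{wh'}(h-A)
\]
has numerical range $\{2\ell_z(w):z\in W(A)\}$. By \eqref{E:bounds}, therefore,
\begin{equation}\label{E:Lambda}
\Lambda\ge0\qquad\text{and}\qquad0\le(h-A)^*\Lambda(h-A)\le16I.
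\end{equation}

We let a polynomial $G(z)=\sum_jG_jz^j$ with $d\times d$ coefficients act on $N\times d$ matrices by $G[Z]:=\sum_jA^jZG_j$. With the inner product $\langle Z,Z'\rangle:=\tr(Z'^*Z)$, this map is unitarily equivalent to $\sum_jA^j\otimes G_j^{\mathsf T}$. Transposition does not alter $\|G(z)\|$, so we may use these maps to compute $C_N^{\cb}(\Omega)$. Cauchy's formula gives
\begin{equation}\label{E:cauchy}
\langle G[Z],Z'\rangle=\int\tr\bigl(Z'^*PZ\,(G\circ h)\bigr)\,dm.
\end{equation}

Fix such a polynomial $F$ with $\|F(z)\|\le1$ on $\Omega$. Let $\gamma$ be the norm of $Z\mapsto F[Z]$, which we may suppose to be non-zero, and put
\[
\lambda:=\gamma^2/4.
\]
Choose a pair of singular vectors: $|X|=|Y|=1$, $F[X]=\gamma Y$, and $\langle F[Z],Y\rangle=\gamma\langle Z,X\rangle$ for all $Z$. Define
\[
u:=X^*PX,\qquad v:=Y^*PY,\qquad r:=Y^*PX,\qquad t:=X^*PY.
\]
None of these functions has any positive frequencies. A subscript $k$ will denote the coefficient of $w^{-k}$, and $u_-:=u-u_0$. Finally, set
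\begin{gather*}
U:=\|u+u^*\|_2,\qquad V:=\|v+v^*\|_2,\\
D:=XX^*-\lambda YY^*,\qquad E:=\|\Lambda^{1/2}D\Lambda^{1/2}\|_2.
\end{gather*}
Since $u_0=X^*X$ is Hermitian and non-zero,
\begin{equation}\label{E:U}
U^2=4|u_0|^2+2\|u_-\|_2^2>0.
\end{equation}

The next result is the promised refinement of the argument in \cite[\S3]{OA26}. It implies that $\lambda\le1$, which is \eqref{E:complete}.

\begin{proposition}\label{P:remainder}
We have $\lambda^2V^2\le\lambda\|r\|_2^2\le U^2$, and
\begin{equation}\label{E:remainder}
E^2+\lambda^2\delta\|u_-\|_2^2+2\lambda\|t\|_2^2+4\lambda|t_0|^2\le(1-\lambda^2)U^2.
\end{equation}
\end{proposition}

\begin{proof}
For every polynomial $G$,
\[
\gamma\langle G[X],X\rangle=\langle(GF)[X],Y\rangle,\qquad\gamma\langle G[Y],Y\rangle=\langle(FG)[X],Y\rangle.
\]
By \eqref{E:cauchy}, both quantities have modulus at most $\|r\|_2\|G\circ h\|_2$. Take $G:=2u_0+\sum_{k=1}^nb_ku_k^*$. Then
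\[
\langle G[X],X\rangle=2|u_0|^2+\sum_{k=1}^n|u_k|^2,
\]
while \eqref{E:faber} and the definition of $\delta$, applied entry by entry, give
\[
\|G\circ h\|_2^2\le4|u_0|^2+(2-\delta)\sum_{k=1}^n|u_k|^2.
\]
Letting $n\to\infty$, we obtain $\gamma U^2/2\le\|r\|_2(U^2-\delta\|u_-\|_2^2)^{1/2}$, and so
\begin{equation}\label{E:r}
\|r\|_2^2\ge\lambda\bigl(U^2+\delta\|u_-\|_2^2\bigr).
\end{equation}
The same argument with $Y$ in place of $X$ gives $\|r\|_2^2\ge\lambda V^2$.

Now $Y^*\Lambda X=r+t^*$. The only frequency shared by $r$ and $t^*$ is zero, and $r_0=t_0^*$. Hence $\|r+t^*\|_2^2=\|r\|_2^2+\|t\|_2^2+2|t_0|^2$. It follows that
\begin{align*}
E^2=\int\tr(\Lambda D\Lambda D)\,dm&=U^2-2\lambda\|r+t^*\|_2^2+\lambda^2V^2\\
&\le U^2-\lambda\|r\|_2^2-2\lambda\|t\|_2^2-4\lambda|t_0|^2.
\end{align*}
This shows that $\lambda\|r\|_2^2\le U^2$. Inserting \eqref{E:r} yields \eqref{E:remainder}.
\end{proof}

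We shall convert lower bounds for $\lambda^{-2}$ into upper bounds for $\gamma$ by means of the following consequence of convexity:
\begin{equation}\label{E:convert}
\lambda^{-2}\ge1+y,\quad0\le y\le1\quad\Longrightarrow\quad\gamma\le2(1+y)^{-1/4}\le2-y/4.
\end{equation}

\subsection{Domains other than ellipses}

We now come to the main step.

\begin{proposition}\label{P:key}
We have $\gamma\le2-\delta\eta^2/1000$.
\end{proposition}

\begin{proof}
Put $\Xi:=(h-A)X$, $\alpha:=\Xi^*\Lambda X$ and $\beta:=\Xi^*\Lambda Y$. We examine the scalar function
\begin{equation}\label{E:Theta}
\Theta:=\tr(\Xi^*\Lambda D\Lambda X)=\tr\bigl(\alpha(u+u^*)\bigr)-\lambda\tr\bigl(\beta(r+t^*)\bigr).
\end{equation}

We first estimate $\Theta,\alpha,\beta$. By \eqref{E:Lambda}, we have $0\le\Xi^*\Lambda\Xi\le16u_0$. Hence
\[
|\Lambda^{1/2}X\Xi^*\Lambda^{1/2}|^2=\tr\bigl((X^*\Lambda X)(\Xi^*\Lambda\Xi)\bigr)\le16\tr\bigl((u+u^*)u_0\bigr),
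\]
and the integral of the right-hand side is $32|u_0|^2\le8U^2$. As $\Theta$ is the trace of the product of $\Lambda^{1/2}D\Lambda^{1/2}$ and $\Lambda^{1/2}X\Xi^*\Lambda^{1/2}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:Thetabound}
\int|\Theta|\,dm\le\sqrt8\,EU.
\end{equation}
Likewise,
\[
|\alpha|^2=\tr\bigl(\Lambda^{1/2}\Xi\Xi^*\Lambda^{1/2}\cdot\Lambda^{1/2}XX^*\Lambda^{1/2}\bigr)\le|\Xi^*\Lambda\Xi|\,|X^*\Lambda X|\le16|u_0|\,|u+u^*|,
\]
and $|\beta|^2\le16|u_0|\,|v+v^*|$. Since $2|u_0|\le U$ and $\lambda V\le U$, we get
\begin{equation}\label{E:alphabeta}
\|\alpha\|_2^2\le8U^2,\qquad\lambda\|\beta\|_2^2\le8U^2.
\end{equation}

Next we compute the positive frequencies of $\Theta$. From the definition of $P$,
\[
(h-A)^*\Lambda=\overline{wh'}\,I+\overline hP-A^*P.
\]
With $g$ as in \eqref{E:g}, it follows that
\[
\alpha=\overline g\,u_0+\overline h\,u_--X^*A^*PX,\qquad
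\beta=\overline{wh'}\,t_0+\overline h\,t-X^*A^*PY.
\]
Substitute these expressions into the terms $2\tr(\alpha u_0)$ and $\lambda\tr(\beta r)$ of \eqref{E:Theta}. The contributions involving $A^*$ are $\tr(X^*A^*PXu_0)$ and $\tr(X^*A^*PYr)$, and neither has any positive frequencies. So $\Theta$ has the same positive Fourier coefficients as $2|u_0|^2\,\overline g+R$, where
\[
R:=2\overline h\tr(u_-u_0)+\tr\bigl(\alpha(u_-+u_-^*)\bigr)-\lambda\tr\bigl((\overline{wh'}\,t_0+\overline h\,t)r\bigr)-\lambda\tr(\beta t^*).
\]
We estimate these four terms using \eqref{E:bounds}, \eqref{E:alphabeta} and $\sqrt\lambda\,\|r\|_2\le U$:
\[
\int|R|\,dm\le U\Bigl(2\|u_-\|_2+4\|u_-\|_2+2\sqrt\lambda\,(|t_0|+\|t\|_2)+\sqrt{8\lambda}\,\|t\|_2\Bigr).
\]
For $k\ge2$, the coefficient of $w^k$ in $\overline g$ has modulus $(k-1)|c_k|$. Together with \eqref{E:Thetabound}, this gives
\begin{equation}\label{E:etabound}
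2|u_0|^2\eta\le U\Bigl(\sqrt8\,E+6\|u_-\|_2+5\sqrt\lambda\,\|t\|_2+2\sqrt\lambda\,|t_0|\Bigr).
\end{equation}

Put $x:=(1-\lambda^2)/(\lambda^2\delta)$. By Cauchy--Schwarz, \eqref{E:remainder} and the fact that $\lambda^2\delta\le1$, the square of the bracket in \eqref{E:etabound} is at most
\[
\Bigl(8+\frac{36}{\lambda^2\delta}+\frac{25}{2}+1\Bigr)(1-\lambda^2)U^2\le58\,xU^2.
\]
Also, \eqref{E:U} and \eqref{E:remainder} give $4|u_0|^2\ge(1-2x)U^2$. Hence
\[
(1-2x)\eta\le2\sqrt{58x}.
\]
If $x<\eta^2/250$, then, as $\eta\le1$, the left-hand side exceeds $0.99\eta$ and the right-hand side is less than $0.97\eta$, which is absurd. So $x\ge\eta^2/250$, that is, $\lambda^{-2}\ge1+\delta\eta^2/250$. Now apply \eqref{E:convert}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gap}]
If $h$ extends univalently across $\TT$, the result follows from Proposition~\ref{P:key} and Lemma~\ref{L:gap}. In general, for $R>1$, the level curve $h(R\TT)$ bounds a convex domain $\Omega_R\supset\overline\Omega$ (see \cite[Chapter~2]{Po75}). Its normalized exterior map $h(Rw)/R$ does extend in this way. So, if $W(A)\subset\Omega$ and $F$ is a matrix-valued polynomial, then
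\[
\|F(A)\|\le\bigl(2-10^{-10}\theta(\Omega_R)^5\eta(\Omega_R)^2\bigr)\sup_{\Omega_R}\|F\|.
\]
As $R\to1^+$, we have $\theta(\Omega_R)\to\theta(\Omega)$ and $\liminf\eta(\Omega_R)\ge\eta(\Omega)$, and the supremum tends to $\sup_\Omega\|F\|$.
\end{proof}

\subsection{Ellipses}

When $\eta=0$, we use the Cayley--Hamilton theorem instead.

\begin{proof}[Proof of the upper bound in Theorem~\ref{T:ellipse}]
We may suppose that $q>0$. For $\Omega=E_q$, we have $s(w,\zeta)=\sum_{k\ge1}q^k(w\zeta)^{-k}$. Therefore $\delta=1-q^2$ and
\begin{equation}\label{E:cheb}
b_k(w+q/w)=w^k+q^kw^{-k}\qquad(k\ge1).
\end{equation}
Let $\chi$ be the characteristic polynomial of $A$, and expand
\[
\chi(z)\overline{\chi(\overline z)}=\sum_{k=0}^{2N}a_kb_k(z).
\]
This polynomial is non-negative on $\RR$. Taking $z=2\sqrt q\cos\phi$, we find that
\[
a_0+2\sum_{k=1}^{2N}a_kq^{k/2}\cos k\phi\ge0\qquad(\phi\in\RR).
\]
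Hence $a_0>0$ and $|a_k|\le q^{-k/2}a_0$. Since $\chi(A)=0$, we also have $\sum_ka_ku_k=0$. Consequently
\[
|u_0|^2\le\|u_-\|_2^2\sum_{k=1}^{2N}q^{-k}\le\frac{q^{-2N}}{1-q}\|u_-\|_2^2.
\]
By \eqref{E:U}, it follows that $\|u_-\|_2^2\ge(1-q)q^{2N}U^2/6$. Then \eqref{E:remainder} gives $\lambda^{-2}\ge1+(1-q)^2q^{2N}/6$, and \eqref{E:convert} finishes the proof.
\end{proof}

\section{Lower bounds}\label{S:lower}

Our first two examples use the following observation. Let $e_0,\dots,e_n$ be an orthonormal basis, and suppose that $\langle Ae_j,e_k\rangle=0$ whenever $k>j+1$. Then every monic polynomial $p$ of degree $n$ satisfies
\begin{equation}\label{E:hess}
\|p(A)\|\ge|\langle p(A)e_0,e_n\rangle|=\prod_{j=0}^{n-1}|\langle Ae_j,e_{j+1}\rangle|.
\end{equation}

\subsection{Ellipses}

For $n\ge2$, let $B_n\in M_{n+1}(\CC)$ be the matrix of Crabb \cite{Cb71}. Its subdiagonal is $(\sqrt2,1,\dots,1,\sqrt2)$ and its other entries are zero. For $n=1$, the single subdiagonal entry is $2$. The matrix $B_n+B_n^*$ has eigenvalues $2\cos\phi$, where $\phi=j\pi/n$ and $0\le j\le n$, with eigenvectors
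\[
\bigl(1/\sqrt2,\ \cos\phi,\ \dots,\ \cos(n-1)\phi,\ (\cos n\phi)/\sqrt2\bigr).
\]
As $B_n$ is unitarily equivalent to each of its rotations, $W(B_n)=\overline\DD$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{T:ellipse}]
Let $n:=N-1$ and $A:=B_n+qB_n^*$. Then $W(A)=\{\zeta+q\overline\zeta:|\zeta|\le1\}=\overline{E_q}$, and $\|b_n(A)\|\ge2$ by \eqref{E:hess}. This settles the case $q=0$.

Suppose that $q>0$, and put $Q:=q^n$. The matrix $A$ is diagonally similar to $\sqrt q\,(B_n+B_n^*)$. By \eqref{E:cheb}, the polynomial $b_n$ takes the values $\pm2\sqrt Q$ at its eigenvalues, so $b_n(A)^2=4QI$. Hence $p:=b_n-Qb_n^3$ satisfies $\|p(A)\|\ge2(1-4Q^2)$.

On $\partial E_q$ we have $b_n=\zeta+Q/\zeta$, where $\zeta:=w^n\in\TT$. Thus
\[
|p|\le\bigl|1+Q(\zeta^{-2}-\zeta^2)\bigr|+7Q^2\le\sqrt{1+4Q^2}+7Q^2\le1+9Q^2.
\]
It follows that $C_N(E_q)\ge2(1-4Q^2)/(1+9Q^2)\ge2-26Q^2$.
\end{proof}

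\subsection{Domains close to a disk}

For $0<c\le1/8$, the map $h(w)=w+cw^{-2}$ defines a convex domain $\Omega_c$ with $\theta(\Omega_c)=1-2c^2$ and $\eta(\Omega_c)=c$. The following result, combined with Theorem~\ref{T:gap}, shows that $2-C(\Omega_c)$ is of order exactly $\eta(\Omega_c)^2$.

\begin{proposition}\label{P:exponent}
We have $C(\Omega_c)\ge2-12c^2$.
\end{proposition}

\begin{proof}
Let $n\ge4$ and $\tau:=1+6c^2$. On the space of polynomials $x(w)=\sum_{j=0}^nx_jw^j$, define a Hilbert norm and an operator $A$ by
\begin{align*}
\|x\|^2&:=\int|x|^2\,dm-(1-\tau/2)\bigl(|x_0|^2+|x_n|^2\bigr),\\
\langle Ax,x\rangle&:=\int h|x|^2\,dm+\frac c2\bigl(x_2\overline{x_0}+x_n\overline{x_{n-2}}\bigr).
\end{align*}
Applying \eqref{E:hess} in the basis of normalized monomials, we get $\|b_n(A)\|\ge2/\tau\ge2-12c^2$. By \eqref{E:faber}, $\sup_{\Omega_c}|b_n|\to1$ as $n\to\infty$. So it is enough to prove that $W(A)\subset\overline{\Omega_c}$.

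Let $\nu$ be the outward unit normal at a boundary point $h(w_0)$. We must show that
\[
\Phi:=\Re\bigl(\overline\nu\,(h(w_0)\|x\|^2-\langle Ax,x\rangle)\bigr)\ge0.
\]
Rotating the variable replaces $c$ by $cw_0^{-3}$. We may thus assume that $w_0=1$, provided that we allow $c$ to be complex, with $\tau=1+6|c|^2$.

The trigonometric polynomial $\sigma(w):=\Re(\overline\nu(h(1)-h(w)))$ is non-negative, has degree $2$, and vanishes at $1$. So
\[
\sigma(w)=|1-w|^2\bigl(a+2\Re(bw)\bigr),\qquad b:=\nu\overline c/2,
\]
for some real $a$. Its mean is $\sigma_0=\Re(\overline\nu h(1))=2a-2\Re b$. Since $\Omega_c$ contains the disk of radius $1-|c|$ about $0$, we have $\sigma_0\ge1-|c|\ge7/8$. Hence $a-2|b|\ge1/2-2|c|\ge1/4$.

Write $(1-w)x(w)=\sum_{j=0}^{n+1}y_jw^j$. Then
\begin{align*}
\Phi={}&a\sum_{j=0}^{n+1}|y_j|^2+2\Re\Bigl(b\sum_{j=0}^ny_j\overline{y_{j+1}}\Bigr)\\
&-(1-\tau/2)\sigma_0\bigl(|x_0|^2+|x_n|^2\bigr)-\Re\bigl(\overline b(x_2\overline{x_0}+x_n\overline{x_{n-2}})\bigr),
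\end{align*}
where $x_0=y_0$, $x_2=y_0+y_1+y_2$, $x_n=-y_{n+1}$ and $x_{n-2}=-(y_{n+1}+y_n+y_{n-1})$. The coefficients of $|y_0|^2$ and $|y_{n+1}|^2$ both equal
\[
a-(1-\tau/2)\sigma_0-\Re b=3|c|^2\sigma_0\ge\tfrac52|c|^2.
\]
The terms involving only $y_1,\dots,y_n$ add up to at least $\frac14\sum_{j=1}^n|y_j|^2$. The remaining terms involving $y_0$ have total modulus at most
\[
\tfrac12|c||y_0|\bigl(3|y_1|+|y_2|\bigr)\le\tfrac52|c|^2|y_0|^2+\tfrac14|y_1|^2+\tfrac14|y_2|^2,
\]
and the same estimate holds with $y_{n+1},y_n,y_{n-1}$ in place of $y_0,y_1,y_2$. Therefore $\Phi\ge0$.
\end{proof}

\subsection{Unbounded domains}

Our last example is a continuous analogue of $B_n+qB_n^*$.

\begin{proposition}\label{P:strip}
If $\Omega$ is an unbounded convex domain containing no sector, then $C(\Omega)\ge2$.
\end{proposition}

\begin{proof}
Consider first the strip $S:=\{|\Im z|<1\}$. Fix $L>0$. On $L^2(\RR/2L\ZZ)$, let $H:=-i\,d/dx$ and $\varrho(x):=\dist(x,2L\ZZ)$, and put
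\[
T:=H+i\varrho'=e^{\varrho}He^{-\varrho}.
\]
The operators $e^{\pm iLH}$ both act as translation by $L$. Therefore
\[
(e^{\pm iLT}f)(x)=e^{\varrho(x)-\varrho(x+L)}f(x+L),
\]
and so $\|\cos(LT)\|=e^L$.

Let $\Pi_n$ be the orthogonal projection onto the trigonometric polynomials of degree at most $n$, and let $A_n$ be the compression of $T$ to its range. As $|\varrho'|=1$ almost everywhere, $W(A_n)\subset\overline S$. Now $\Pi_n$ commutes with $H$, and the contractions $\Pi_n\varrho'\Pi_n$ converge strongly to multiplication by $\varrho'$. The Dyson series for bounded perturbations of $e^{itH}$ then shows that $e^{\pm iLA_n}\Pi_n\to e^{\pm iLT}$ strongly. Hence $\liminf_n\|\cos(LA_n)\|\ge e^L$.

We have $|\cos(Lz)|\le\cosh L$ on $S$. Shrinking each $A_n$ slightly, we deduce that $C(S)\ge e^L/\cosh L$. Letting $L\to\infty$ gives $C(S)\ge2$.

The general case follows by lower semicontinuity, as in \cite{Cr16}. We may suppose that $[0,\infty)\subset\Omega$. Since $\Omega$ contains no sector, its vertical section at $x\ge0$ is a bounded interval $(-g_1(x),g_2(x))$, where $g_1,g_2$ are concave, non-decreasing and $o(x)$ as $x\to\infty$. In particular, their slopes tend to zero.

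Let $\Omega_n$ be the image of $\Omega$ under the translation and dilation taking the section at $x=n$ onto $(-i,i)$. Slopes are unchanged, and $g_1(n)+g_2(n)=o(n)$, so $\Omega_n\to S$ in the sense of kernel convergence. By Carath\'eodory's theorem, the conformal maps $\varphi_n:\Omega_n\to S$ with $\varphi_n(0)=0$ and $\varphi_n'(0)>0$ tend to the identity locally uniformly on $S$. If $W(A)\subset S$ and $f\in H^\infty(S)$, then $W(A)\subset\Omega_n$ for all large $n$, and $(f\circ\varphi_n)(A)\to f(A)$. Hence $C(S)\le\liminf_nC(\Omega_n)=C(\Omega)$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

For bounded domains, Theorems~\ref{T:gap} and~\ref{T:ellipse} already give part~(a) and the first two assertions of part~(b). Unbounded domains are treated by truncation, and the final assertion by compactness.

\begin{proof}[Proof of Theorem~\ref{T:main}\,(a)]
Let $\Omega$ be unbounded, with $0\in\Omega$, and put $\Omega_R:=(R^{-1}\Omega)\cap\DD$. If $W(A)\subset\Omega$, then $W(A/R)\subset\Omega_R$ for all large $R$. Therefore
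\[
C^{\cb}(\Omega)\le\liminf_{R\to\infty}C^{\cb}(\Omega_R)\le2.
\]
If $\Omega$ contains no sector, then Proposition~\ref{P:strip} completes the proof.

Otherwise, the sets $R^{-1}\overline\Omega$ decrease to a convex cone with non-empty interior, different from $\CC$. So $\Omega_R$ converges in the Hausdorff metric to the intersection $\Sigma$ of $\DD$ with a sector of angle at most $\pi$. The exterior conformal maps converge locally uniformly, by Carath\'eodory's theorem. Hence $\theta(\Omega_R)\to\theta(\Sigma)$ and $\liminf\eta(\Omega_R)\ge\eta(\Sigma)$. Since $\Sigma$ is not an ellipse, Theorem~\ref{T:gap} gives
\[
C^{\cb}(\Omega)\le2-10^{-10}\theta(\Sigma)^5\eta(\Sigma)^2<2.\qedhere
\]
\end{proof}

For part~(b), we need two known facts. By Smith's lemma \cite{Sm83}, the completely bounded norm of a map into $M_N(\CC)$ is the norm of its $N$th amplification. By \cite[Lemma~3.2]{MMOR24b}, if $\mu$ is an eigenvalue of a matrix $A$ and $\mu\in\partial W(A)$, then $A$ is an orthogonal direct sum $\mu I\oplus A'$ with $\mu\notin\sigma(A')$. The induction below is modelled on the one in \cite[\S3]{MMOR24b}, except that the domain now varies along with the matrix.

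\begin{proof}[Proof of Theorem~\ref{T:main}\,(b)]
Only the last assertion needs proof, since the case of an unbounded domain follows by applying it to a constant sequence. It is enough to obtain the conclusion along a subsequence. We argue by induction on $N$. The case $N=1$ is vacuous, because $C_1^{\cb}(\Omega)=1$.

Let $N\ge2$ and $C_N^{\cb}(\Omega_n)\to2$. Choose $A_n\in M_N(\CC)$ with $W(A_n)\subset\Omega_n$, and holomorphic $F_n:\Omega_n\to M_N(\CC)$ with $\|F_n\|\le1$, such that $\|F_n(A_n)\|\to2$. For large $n$, the matrix $A_n$ is not scalar. After affine changes of variable, we may thus suppose that $\tr A_n=0$ and $\|A_n\|=1$. In particular, $0\in\Omega_n$.

Passing to a subsequence, we may suppose that $A_n\to A$, where $A$ is not scalar. By Blaschke's selection theorem, we may also suppose that $\overline{\Omega_n}$ converges, locally in the Hausdorff sense, to a closed convex set containing $W(A)$. Let $\Omega$ be the interior of this set. By convexity, each compact subset of $\Omega$ lies in $\Omega_n$ for all large $n$.

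Suppose first that $\sigma(A)\subset\Omega$. By Montel's theorem, a subsequence of $(F_n)$ converges locally uniformly on $\Omega$ to a function $F$ with $\|F\|\le1$ and $\|F(A)\|=2$. For $R>1$, let $\Omega'$ be the intersection of $\Omega$ with the square $\{|\Re z|<R,\ |\Im z|<R\}$. Then $\sigma(A)\subset\Omega'$ and $W(A)\subset\overline{\Omega'}$. Shrinking $A$ towards a point of $\Omega'$, we see that $C_N^{\cb}(\Omega')=2$. By the bounded case, $\Omega'$ is a disk, whatever the value of $R>1$. If $\Omega$ were unbounded, then $\partial\Omega'$ would contain a line segment for large $R$. So $\Omega$ is bounded and is itself a disk. The convex sets $\Omega_n$ then converge to it in the Hausdorff metric, as required.

Suppose now that $A$ has an eigenvalue $\mu\notin\Omega$. Then $\mu\in\partial W(A)$, so $A=\mu I\oplus A'$ with $\mu\notin\sigma(A')$. Neither summand is absent, since $A$ is not scalar. For large $n$, let $P_n$ be the spectral projection of $A_n$ corresponding to the eigenvalues near $\mu$. Then $P_n$ converges to the orthogonal projection onto the first summand, so the angle between the range and the kernel of $P_n$ tends to $\pi/2$. These two subspaces are $A_n$-invariant and have dimension at most $N-1$. The restrictions of $A_n$ to them have numerical ranges in $\Omega_n$. Hence
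\[
\|F_n(A_n)\|\le(1+o(1))\,C_{N-1}^{\cb}(\Omega_n).
\]
Thus $C_{N-1}^{\cb}(\Omega_n)\to2$, and the inductive hypothesis applies.
\end{proof}

\section{Concluding remarks and questions}\label{S:conclusion}

(1) A compact convex set is the closure of the numerical range of an operator $T$ with $\psi(T)=2$ if and only if it is a non-degenerate closed elliptical disk. The same holds for $\psi^{\cb}$. Necessity follows from \eqref{E:operators} and Theorem~\ref{T:gap}, together with the fact that $T$ is normal if $W(T)$ lies in a line. For sufficiency, take $T:=\bigoplus_{n\ge1}(B_n+qB_n^*)$. So Jin's rigidity theorem does not extend to infinite dimensions. On the other hand, Theorem~\ref{T:main}\,(b) extends it to $\psi^{\cb}$ in every finite dimension, and shows that it is stable.

(2) The last assertion of Theorem~\ref{T:main}\,(b) rests on compactness. Can one bound the distance from $\Omega$ to a disk by a power of $2-C_N^{\cb}(\Omega)$? Theorem~\ref{T:ellipse} shows that the exponent could not exceed $1/(2N-2)$.

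(3) Explicit bounds for sectors and other unbounded domains are given in \cite{BCD06,Cr25}. For wide angles they are already smaller than $2$, and far better than the bound in \S\ref{S:proof}. Proposition~\ref{P:strip} shows that no bound below $2$ is possible when the angle is zero, as it is for a strip or a parabola.

(4) We have not tried to optimize the factor $10^{-10}\theta^5$ in Theorem~\ref{T:gap}, and our method does not give the value of $C(\Omega)$ for any bounded domain other than an ellipse. What is it for a square, or for an equilateral triangle? Theorem~\ref{T:main} shows that $C(\Omega)=2$ if and only if $C^{\cb}(\Omega)=2$. Are these two constants always equal?

\begin{thebibliography}{99}

\bibitem{ACV26}
P.~\AA hag, R.~Czy\.z, and J.~Virtanen.
The complete Crouzeix conjecture in dimension three and the Clou\^atre--Ostermann--Ransford conjecture.
Preprint, arXiv:2608.27346.

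\bibitem{BCD06}
C.~Badea, M.~Crouzeix, and B.~Delyon.
Convex domains and K-spectral sets.
{\em Math. Z.}, 252(2):345--365, 2006.

\bibitem{Be05}
B.~Beckermann.
Image num\'erique, GMRES et polyn\^omes de Faber.
{\em C. R. Math. Acad. Sci. Paris}, 340:855--860, 2005.

\bibitem{Cb71}
M.~J. Crabb.
The powers of an operator of numerical radius one.
{\em Michigan Math. J.}, 18:253--256, 1971.

\bibitem{Cr04}
M.~Crouzeix.
Bounds for analytical functions of matrices.
{\em Integral Equations Oper. Theory}, 48(4):461--477, 2004.

\bibitem{Cr07}
M.~Crouzeix.
Numerical range and functional calculus in Hilbert space.
{\em J. Funct. Anal.}, 244(2):668--690, 2007.

\bibitem{Cr16}
M.~Crouzeix.
Some constants related to numerical ranges.
{\em SIAM J. Matrix Anal. Appl.}, 37(1):420--442, 2016.

\bibitem{Cr25}
M.~Crouzeix.
Numerical ranges and spectral sets: the unbounded case.
Preprint, arXiv:2509.19792.

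\bibitem{CP17}
M.~Crouzeix and C.~Palencia.
The numerical range is a $(1+\sqrt2)$-spectral set.
{\em SIAM J. Matrix Anal. Appl.}, 38(2):649--655, 2017.

\bibitem{DD99}
B.~Delyon and F.~Delyon.
Generalization of von Neumann's spectral sets and integral representation of operators.
{\em Bull. Soc. Math. Fr.}, 127(1):25--41, 1999.

\bibitem{Ji26a}
S.~Jin.
The numerical range is a 2-spectral set.
Preprints.org, 202607.1919, 2026.

\bibitem{Ji26b}
S.~Jin.
Rigidity at the extremal Crouzeix constant.
Preprint, 2026.

\bibitem{KP67}
T.~K\H{o}v\'ari and Ch.~Pommerenke.
On Faber polynomials and Faber expansions.
{\em Math. Z.}, 99:193--206, 1967.

\bibitem{LS26}
E.~Lorist and F.~Schwenninger.
A solution to Crouzeix's conjecture.
Preprint, arXiv:2608.03841.

\bibitem{MMOR24a}
B.~Malman, J.~Mashreghi, R.~O'Loughlin, and T.~Ransford.
Double-layer potentials, configuration constants and applications to numerical ranges.
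arXiv:2407.19049.

\bibitem{MMOR24b}
B.~Malman, J.~Mashreghi, R.~O'Loughlin, and T.~Ransford.
On the Crouzeix ratio for $N\times N$ matrices.
arXiv preprint, September 2024.

\bibitem{OA26}
OpenAI.
A direct proof of the complete Crouzeix inequality.
Preprint, 26 September 2026, \texttt{github.com/openai/math}.

\bibitem{Po75}
Ch.~Pommerenke.
{\em Univalent Functions}.
Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem{Sm83}
R.~R. Smith.
Completely bounded maps between $C^*$-algebras.
{\em J. London Math. Soc. (2)}, 27:157--166, 1983.

\end{thebibliography}

\end{document}
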